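\documentclass[12pt]{amsart}
\usepackage[a4paper,hmargin=2cm,vmargin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ms}{\mathsf{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\title[Fluctuations of general spiked spin glasses]{Fluctuations of the ground state and free energy of general spiked spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

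\begin{document}

\begin{abstract}
We consider mean-field spin glasses with scalar or vector spins, a possibly non-convex covariance and an arbitrary non-linear spike. We prove that, in a non-degenerate effective field, a law of large numbers for the local magnetizations implies disorder chaos and a central limit theorem with an explicit variance. For bounded spins this holds at every positive temperature. Under a mild condition on the quadratic part of the Hamiltonian it also holds for unbounded spins and for the ground state. The proof uses no formula for the free energy. We verify the law of large numbers for every such model with bounded spins in a generic external field, and for spiked spherical mixed $p$-spin models with a unique non-zero optimal overlap.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the fluctuations of the maximum of a random polynomial in many variables, and of the associated free energy. Belius and Fr\"ober \cite{BF23} determined these fluctuations for the maximum of a GOE quadratic form with a non-linear spike, on the sphere or the ball. Their method diagonalizes the form, and they proposed the result as a first step towards fluctuations in general spin glasses.

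Here we determine the first-order fluctuations for Hamiltonians of any degree, with scalar or vector spins and any spike. The covariance need not be convex, and replica symmetry may be broken in any way. The main result is a general principle: a law of large numbers for the local magnetizations implies a central limit theorem, and determines its variance.

We first define the models. A \emph{configuration} is a matrix $\sigma\in\R^{N\times D}$ with rows $\sigma_i\in\R^D$, and the \emph{overlap} of two configurations is $Q(\sigma,\sigma')=\sigma^T\sigma'/N$. The \emph{Hamiltonian} is
\begin{equation}\label{eq:H}
H_N(\sigma)=\sum_{p=1}^{p_*}N^{-\frac{p-1}{2}}\la G^{(p)},\sigma^{\otimes p}A_p\ra .
\end{equation}
Here $\sigma^{\otimes p}$ is the Kronecker power, the $A_p$ are fixed matrices with $D^p$ rows, and $G=(G^{(p)})_p$ has independent standard Gaussian entries. Thus
\[
\E H_N(\sigma)H_N(\sigma')=N\xi(Q(\sigma,\sigma')),\qquad \xi(Q)=\sum_p\tr(A_p^TQ^{\otimes p}A_p).
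\]

Each site $i$ carries a deterministic \emph{mark} $v_i$ from a finite or countable set $\mathcal V$. The frequency of the mark $j$ tends to $\pi_j>0$, where $\sum_j\pi_j=1$. Let $\Sigma_N\subset\{|\sigma|^2\le N\}$ be compact, let $\nu_N$ be a finite non-zero measure on it, and let $f_N:\Sigma_N\to\R$ be continuous. We assume only that these three objects are invariant under the permutations of the sites that preserve the marks. The function $f_N$ can therefore contain a non-linear spike, a radial term or a TAP correction. Define
\begin{equation}\label{eq:F}
F_N=\frac1\beta\log\int e^{\beta(H_N+f_N)}d\nu_N\ \text{ for }0<\beta<\infty,\qquad F_N=\max_{\Sigma_N}(H_N+f_N)\ \text{ for }\beta=\infty .
\end{equation}
We write $\la\cdot\ra$ for the Gibbs measure. For $\beta=\infty$ this means any measurably chosen probability measure on the set of maximizers. The spins are called \emph{bounded} if $\max_i|\sigma_i|$ is bounded on $\Sigma_N$, uniformly in $N$.

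Next fix a bounded function $m:\mathcal V\to\R^D$, and write $m$ also for the matrix with rows $m(v_i)$. Let
\[
Q_0=\sum_j\pi_j\,m(j)m(j)^T,\qquad h=\nabla\xi(Q_0),\qquad g=\nabla H_N(m)\in\R^{N\times D}.
\]
We call $g$ the \emph{effective field}. Its rows are nearly independent with law $\mathcal N(0,h)$. There are two natural choices of $m$. If $m=0$, then $g$ is the Gaussian external field given by the term $p=1$ in \eqref{eq:H}. If $m$ is the limiting magnetization, then the spike generates an effective field even when there is no such term.

Our hypothesis is the following law of large numbers, in which $\sigma$ is sampled from $\la\cdot\ra$.

\smallskip
\noindent\textbf{(LLN)} There is a random vector $(v,z,\ms)$, with $v\sim\pi$ and $z\sim\mathcal N(0,h)$ independent and $\E[\ms\, m(v)^T]=Q_0$, such that
\[
\frac1N\sum_{i=1}^N\psi(v_i,g_i,\sigma_i)\overset{\P}{\longrightarrow}\E\psi(v,z,\ms).
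\]
For bounded spins this is required only for $\psi(j,x,s)=s\varphi(j,x)$ with $\varphi$ bounded and Lipschitz in $x$. Otherwise it is required for all continuous $\psi$ with $|\psi|\le C(1+|s|^2)$.
\smallskip

The condition $\E[\ms\, m(v)^T]=Q_0$ is automatic for the two choices of $m$ above. Given (LLN), we define
\begin{equation}\label{eq:Phi}
a(v,z)=\E[\ms\,|\,v,z],\qquad \Phi(k)=\E[a(v,z)a(v,z')^T],
\end{equation}
where $z,z'$ are jointly Gaussian and independent of $v$, each with covariance $h$, and $\E[zz'^T]=k$.

For the ground state and for unbounded spins we use one more condition.

\smallskip
\noindent\textbf{(C)} For some choice of columns of the $A_p$ (possibly all or none), let $\xi^\circ$ be their contribution to $\xi$, and let $R$ be the second-order term of the Taylor expansion of $\xi^\circ$ at $Q_0$. Then $R$ is convex, and $Q\mapsto\xi(Q)+\kappa_0R(Q-Q_0)$ is convex on $\{Q\in\R^{D\times D}:|Q|\le1\}$ for some $\kappa_0\ge0$.
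\smallskip

Condition (C) holds if $\xi$ is convex. It holds for every $\xi$ if $D=1$ and $Q_0>0$. It also holds for every $\xi$ after adding an arbitrarily small two-spin term with covariance $\eps|Q|^2$.

Let $G^t=tG+\sqrt{1-t^2}\tilde G$, where $\tilde G$ is an independent copy of $G$. Our main result is the following.

\begin{theorem}[General models]\label{thm:main}
Assume (LLN) with $h$ positive definite. Assume also that either
\begin{center}
\textup{(i)} $\beta<\infty$ and the spins are bounded, \quad or \quad \textup{(ii)} $\beta\le\infty$ and (C) holds.
\end{center}
\textbf{(a)} (Overlap) Let $\sigma$ and $\sigma'$ be sampled independently from the Gibbs measures of $G$ and $G^t$. For every $t\in[0,1)$ it holds that $Q(\sigma,\sigma')\to q(t)$ in probability. The limit $q$ is analytic in the unit disc, and for small $t$ it is the unique solution with $|q(t)|\le1$ of
\begin{equation}\label{eq:fixed}
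q(t)=\Phi\big(t\nabla\xi(q(t))\big).
\end{equation}
\textbf{(b)} (Fluctuations) It holds that
\[
\frac{F_N-\E F_N}{\sqrt N}\overset{d}{\longrightarrow}\mathcal N(0,V)\quad\text{and}\quad\frac{\Var F_N}{N}\to V,\qquad\text{where }V=\int_0^1\xi(q(t))\,dt .
\]
The variance $V$ is positive unless $a=0$.

\noindent\textbf{(c)} (Several phases) Let $F_N^1,\dots,F_N^n$ be defined with the same $H_N$, $\beta$, marks and $m$, but with different $\Sigma_N,\nu_N,f_N$. Suppose that each satisfies (LLN), and that all satisfy (i) or all satisfy (ii). Then $N^{-1/2}(F_N^j-\E F_N^j)_{j\le n}$ converges in law to a centered Gaussian vector with covariances $\int_0^1\xi(q^{jl}(t))dt$. Here $q^{jl}$ is obtained as in (a) from $\Phi^{jl}(k)=\E[a^j(v,z)a^l(v,z')^T]$.

\noindent\textbf{(d)} (No field) Suppose instead that (i) holds, that $\nabla\xi(0)=0$, and that $N^{-1}\sum_{i:v_i=j}\sigma_i\to0$ in probability for every mark $j$. Then $\Var F_N=o(N)$.
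\end{theorem}

For bounded spins, (LLN) excludes only the coexistence of phases with different local magnetizations. It plays the role of the unique maximizer assumed in \cite[Theorem 1.1 (b)]{BF23}, and it cannot be dropped. For instance, if $\xi(Q)=Q$, $f_N=0$ and $\Sigma_N=\{\pm(1,\dots,1)\}$, then $F_N/\sqrt N$ converges to the modulus of a Gaussian. More generally, if $\Sigma_N$ is the union of $n$ pieces as in (c), then $F_N=\max_jF_N^j+O(1)$. The fluctuations are then those of a maximum of shifted correlated Gaussians.

Our second result says that (LLN) is generic, whatever the model.

\begin{theorem}[Generic fields]\label{thm:generic}
Consider a model with bounded spins which is invariant under all permutations of the sites. Suppose that $\nabla\xi(0)$ is positive definite, and that either $\beta<\infty$ or (C) holds with $Q_0=0$. Assign marks in $\mathcal V=\mathbb N$ and add $\sum_i\la\theta_{v_i},\sigma_i\ra$ to $f_N$, where the $\theta_j$ are independent and uniform in $[-\eps,\eps]^D$ for some $\eps>0$.

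Then every sequence $N\to\infty$ has a subsequence along which, for almost every $\theta$, (LLN) holds with $m=0$, and so do the conclusions of Theorem \ref{thm:main} (a) and (b). If $\E F_N/N$ converges for every $\theta$, no subsequence is needed.
\end{theorem}

In particular, along the full sequence, the L\'evy--Prokhorov distance between the law of $N^{-1/2}(F_N-\E F_N)$ given $\theta$ and the centered Gaussian of the same variance tends to zero in probability over $\theta$. The theorem applies to bipartite, Potts and other vector spin glasses with an arbitrarily small generic field. With spins in $[-1,1]$ and $\beta=\infty$, it also applies to the maximum of the TAP free energy of the Ising Sherrington--Kirkpatrick model in such a field.

Our third result needs no perturbation. It treats the problem of \cite{BF23} for all spherical mixed $p$-spin models. Let $D=1$ and $\xi(x)=\sum_p\gamma_p^2x^p\not\equiv0$. By rotation invariance we may take the spike in the direction $\one=(1,\dots,1)$. Write $\sigma=\alpha\one+\tau$ with $\tau\perp\one$ and $|\tau|^2=\varrho N$. Let $\mathcal D$ be a compact subset of $\{(\alpha,\varrho):\varrho\ge0,\ \alpha^2+\varrho\le1\}$, let $f\in C(\mathcal D)$, and set
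\[
\Sigma_N=\{\sigma:(\alpha,\varrho)\in\mathcal D\},\qquad f_N(\sigma)=Nf(\alpha,\varrho).
\]
For $\beta<\infty$ we take $\Sigma_N$ to be the sphere of radius $\sqrt N$ and $\nu_N$ to be uniform. Let $E_\beta(\eta)$ be the limit of $F_N/N$ for the spherical model with covariance $\eta$ and no spike, which is given by the Crisanti--Sommers formula. Define
\[
\xi_{\alpha,\varrho}(x)=\xi(\alpha^2+\varrho x)-\xi(\alpha^2),\qquad \mathcal B(\alpha,\varrho)=f(\alpha,\varrho)+E_\beta(\xi_{\alpha,\varrho})+\tfrac1{2\beta}\log\varrho,
\]
where the last term is absent for $\beta=\infty$.

\begin{theorem}[Spherical models]\label{thm:sphere}
Let $\beta\le\infty$. Suppose that $\mathcal B$ has a unique maximizer $(\hat\alpha,\hat\varrho)$, and that $\hat\alpha\ne0$ and $\hat\varrho>0$. Let $\chi=2\frac{d}{d\eps}E_\beta(\xi_{\hat\alpha,\hat\varrho}+\eps\hat\varrho x)|_{\eps=0}$, and let $q_*$ be the smallest solution $q\ge\hat\alpha^2$ of $q=\hat\alpha^2+\chi^2\xi'(q)$. Then
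\[
\frac{F_N-\E F_N}{\sqrt N}\overset{d}{\longrightarrow}\mathcal N\Big(0,\ \xi(q_*)-\tfrac12\chi^2\xi'(q_*)^2\Big).
\]
\end{theorem}

For the maximum on the sphere with $\xi(x)=\gamma^2x^2$ one finds $\chi^2=(1-\hat\alpha^2)/(2\gamma^2)$ and $q_*=1$. The variance is then $\gamma^2\hat\alpha^2$, in agreement with the first-order term of \cite[Theorem 1.1 (b)]{BF23}. We need no smoothness of $f$. On the other hand we center by the mean, and do not obtain their second-order term.

\subsection{Fluctuations and the Parisi formula}

At high temperature a central limit theorem for the Sherrington--Kirkpatrick model in a field was proved in \cite{GT02b}. Chen, Dey and Panchenko \cite{CDP17} treated mixed even $p$-spin Ising models in a field at all temperatures. The corresponding results for ground states are due to Chen and Sen \cite{CS17} on the sphere and to Chen, Handschy and Lerman \cite{CHL18} on the cube. These three works are the closest to ours. They also pass through disorder chaos, and their variance has the form $\int_0^1\xi(q(t))dt$. They obtain $q(t)$ from two-replica versions of the Guerra--Talagrand bound, which require a convex covariance and a detailed analysis of the Parisi minimizer.

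For non-convex models even the leading order was understood only recently; see \cite{Ho26,CHI26,BM26,CM26}. We use none of these results. All information about replica symmetry breaking enters through the single function $a$ in \eqref{eq:Phi}.

Part (d) of Theorem \ref{thm:main} is a qualitative extension of Chatterjee's superconcentration theorem \cite{Cha09b}. For much finer results on the Sherrington--Kirkpatrick model without field, see \cite{AL26,Ope26}.

Our results do not cover a non-zero singular $h$. They also do not cover ground states when (C) fails, as it does for the pure bipartite model.

\subsection{Sketch of proof}

By the Gaussian covariance identity it suffices to prove that the overlap in Theorem \ref{thm:main} (a) concentrates for every $t<1$. This use of the identity is standard \cite{Cha09a,NP12,CDP17}.

The first two moments of the overlap are bounded analytic functions of $t$. It is therefore enough to prove concentration for \emph{small} $t$. In zero field, a related passage from small to large correlations by log-convexity appears in \cite{Cha09b}; see also \cite{Eld20}.

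For small $t$ we interpolate between the two correlated copies and two copies that are correlated only through their effective fields. The law of each copy stays fixed along the interpolation, so its free energy never has to be computed. At the end of the interpolation, permutation symmetry and (LLN) give the overlap $\Phi(k)$, where $k$ is the cross-covariance of the fields. If $k$ is chosen as in \eqref{eq:fixed}, the interpolation error is quadratic in the deviation of the overlap.

In case (i) we absorb this error by a quadratic coupling, as in the high-temperature arguments of Guerra and Toninelli \cite{GT02a} and Lata{\l}a \cite[Section 1.4]{Tal11}. The small parameter is now $t$ instead of $\beta$. In case (ii) we correlate the two-spin part more strongly than the rest. This makes the cross-covariance convex and gives the error a sign, even at zero temperature. Analytic continuation in two variables then leads back to equal correlations.

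\subsection{Organization}
Section \ref{sec:prelim} collects facts about Gaussian processes. Section \ref{sec:reduction} isolates the effective field. Section \ref{sec:weak} computes the overlap of weakly correlated copies, and Section \ref{sec:fluct} derives Theorem \ref{thm:main}. Sections \ref{sec:generic} and \ref{sec:sphere} prove Theorems \ref{thm:generic} and \ref{thm:sphere}.

\subsection{Notation}
We write $\la\cdot,\cdot\ra$ and $|\cdot|$ for the Euclidean inner product and norm of arrays. An event holds \emph{w.h.p.}\ if its probability tends to one as $N\to\infty$, all other parameters being fixed. Constants $c,C>0$ may change from line to line, and never depend on $N$ or on the parameter $\delta$ introduced below.

For a set $\cA$ of configurations and a function $U$ we write $M_\cA(U)=\beta^{-1}\log\int_\cA e^{\beta U}d\nu_N$ if $\beta<\infty$, and $M_\cA(U)=\sup_\cA U$ if $\beta=\infty$. The value $-\infty$ is allowed. For sets of pairs of configurations we use the product measure.

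\section{Gaussian preliminaries}\label{sec:prelim}

Write $H_N(\sigma)=\la G,\Lambda(\sigma)\ra$, so that $\la\Lambda(\sigma),\Lambda(\sigma')\ra=N\xi(Q(\sigma,\sigma'))$. Then $F_N$ is a convex, $C\sqrt N$-Lipschitz function of $G$, and almost everywhere
\begin{equation}\label{eq:grad}
\nabla F_N=\la\Lambda(\sigma)\ra .
\end{equation}
In particular $\Var F_N\le CN$. The same bound holds for all the restricted free energies below.

The injective norm of a standard Gaussian tensor of order $p$ is $1$-Lipschitz and has mean at most $p\sqrt N$. Hence there is a random variable $L$, with $\E L\le C$ and $L\le C$ w.h.p., such that
\begin{equation}\label{eq:reg}
|\nabla H_N(\sigma)|\le L\sqrt N,\qquad\|\nabla^2H_N(\sigma)\|_{\rm op}\le L\qquad\text{for }|\sigma|\le2\sqrt N .
\end{equation}
This remains true if orthogonal projections are applied to the indices of the tensors.

The next lemma reduces a central limit theorem to the concentration of overlaps.

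\begin{lemma}\label{lem:stein}
Let $X^1,\dots,X^n$ be centered, $C$-Lipschitz functions of $G$, depending on $N$. Suppose that $\la\nabla X^j(G),\nabla X^l(G^t)\ra$ converges in probability to a constant $c_{jl}(t)$ for each $t\in[0,1)$. Then $X$ converges in law to a centered Gaussian vector with covariances $V_{jl}=\int_0^1c_{jl}(t)dt$, and its covariances converge to $V_{jl}$.
\end{lemma}
\begin{proof}
For Lipschitz $U,U'$ one has ${\rm Cov}(U,U')=\int_0^1\E\la\nabla U(G),\nabla U'(G^t)\ra dt$; see \cite{NP12}. By dominated convergence this gives the claim about covariances. Taking $U=e^{i\la\omega,X\ra}$ and $U'=X^l$ shows that $\phi_N(\omega)=\E e^{i\la\omega,X\ra}$ satisfies $\partial_l\phi_N=-\sum_j\omega_jV_{jl}\phi_N+o(1)$, locally uniformly in $\omega$. Integrating along rays gives $\phi_N(\omega)\to e^{-\la\omega,V\omega\ra/2}$.
\end{proof}

Now split the space in which $G$ lives into two orthogonal subspaces. For $\bt=(t_1,t_2)\in[0,1]^2$, let $G^\bt$ be a copy of $G$ whose two components have correlations $t_1$ and $t_2$ with those of $G$.

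\begin{lemma}\label{lem:analytic}
Let $U,U'$ be vector-valued functions of $G$ with $\E|U|^2,\E|U'|^2\le1$. Then $\bt\mapsto\E\la U(G),U'(G^\bt)\ra$ extends to a holomorphic function on the unit bidisc, bounded by $1$. Moreover, a bounded sequence of holomorphic functions on the bidisc that converges on a non-empty open subset of $(0,1)^2$ converges on the bidisc, to a holomorphic limit.
\end{lemma}
\begin{proof}
The Hermite expansion gives a series $\sum c_{n_1n_2}t_1^{n_1}t_2^{n_2}$, and $\sum|c_{n_1n_2}|\le1$ by Cauchy--Schwarz. The second claim follows from Montel's theorem, since a holomorphic function is determined by its values on a real open set.
\end{proof}

Finally we record the usual interpolation formula \cite[Section 1.3]{Tal11} in the form we need.

\begin{lemma}\label{lem:interp}
Let $\beta<\infty$. For $s\in[0,1]$ let $X_s,X_s'$ be jointly Gaussian centered fields whose individual covariances do not depend on $s$, and with $\E X_s(\sigma)X'_s(\sigma')=c_0(\sigma,\sigma')+s\,c(\sigma,\sigma')$. Let $W$ be bounded and deterministic, and let $\cA$ be a set of pairs of positive measure. Then
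\[
\frac{d}{ds}\E M_\cA\big(X_s(\sigma)+X_s'(\sigma')+W(\sigma,\sigma')\big)=\beta\,\E\big\la c(\sigma^1,\sigma'^1)-c(\sigma^1,\sigma'^2)\big\ra,
\]
where $(\sigma^1,\sigma'^1)$ and $(\sigma^2,\sigma'^2)$ are independent samples from the corresponding Gibbs measure on $\cA$.
\end{lemma}

\section{Reduction to a model with a Gaussian field}\label{sec:reduction}

In Sections \ref{sec:reduction}--\ref{sec:fluct} we work with two models as in Theorem \ref{thm:main} (c), which may coincide. Objects belonging to the second one carry a prime, and $\Phi(k)=\E[a(v,z)a'(v,z')^T]$. We assume that $h$ is positive definite. The changes needed for part (d) are given at the end of Section \ref{sec:fluct}.

\subsection{Decomposition of the disorder}
Let $P$ be the orthogonal projection of $\R^N$ onto the column space of $m$, and let $P^\perp=I-P$. Split each index of each tensor $G^{(p)}$ by $I=P+P^\perp$. Let $G_j$ collect the terms with exactly $j$ factors $P^\perp$, and let $H_j(\sigma)=\la G_j,\Lambda(\sigma)\ra$. The $G_j$ are independent, and
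\[
H_0(\sigma)=H_N(P\sigma),\qquad H_1(\sigma)=\la\nabla H_N(P\sigma),P^\perp\sigma\ra .
\]
The covariance of $H_j$ is $N$ times the $j$-th term of the Taylor expansion of $\xi$ at $\sigma^TP\sigma'/N$, in the direction $\sigma^TP^\perp\sigma'/N$. For $\delta\in(0,1)$ let
\[
T=\{\sigma\in\Sigma_N:|P\sigma-m|\le\delta\sqrt N\}.
\]
Write $\xi(Q)=\sum_j\xi_j(Q-Q_0)$ with $\xi_j$ homogeneous of degree $j$. Then for large $N$
\begin{equation}\label{eq:covj}
\E H_j(\sigma)H_j(\sigma')=N\big(\xi_j(Q(\sigma,\sigma')-Q_0)+O(\delta)\big)\qquad\text{on }T\times T' .
\end{equation}

We use $G^\bt$ with the following splitting. The second subspace carries the part of $G_2$ that comes from the columns chosen in (C), and the first carries everything else. In case (i) we choose no columns, so that $R=0$. Set
\[
\xi_\bt(Q)=t_1\xi(Q)+(t_2-t_1)R(Q-Q_0).
\]
For a small $t_0>0$, let $\mathcal T=(0,t_0)^2$ in case (i), and $\mathcal T=\{\bt\in(0,t_0)^2:t_2>(1+\kappa_0)t_1\}$ in case (ii). In case (ii), $\xi_\bt$ is convex on $\{|Q|\le1\}$ for all $\bt\in\mathcal T$.

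By the Hermite expansion, $\Phi$ is holomorphic on $\{\|h^{-1/2}kh^{-1/2}\|_{\rm op}<1\}$, and $|\Phi|\le1$ at its real points. So if $t_0$ is small, then for $\bt\in[0,t_0)^2$
\begin{equation}\label{eq:contraction}
u\mapsto\Phi(\nabla\xi_\bt(u))\ \text{ is a }\tfrac12\text{-Lipschitz map of }\{|u|\le1\}\text{ into itself.}
\end{equation}
Let $q(\bt)$ be its fixed point. By the implicit function theorem, $q$ extends holomorphically to a neighborhood of $\bt=0$. The goal of this section and the next is the following statement.

\begin{proposition}\label{prop:weak}
Let $t_0$ be small enough and $\bt\in\mathcal T$. Sample $\sigma$ from the first model with disorder $G$, and independently $\sigma'$ from the second model with disorder $G'=G^\bt$. Then $Q(\sigma,\sigma')\to q(\bt)$ in probability.
\end{proposition}

\subsection{The effective field}
Fix $\bt\in\mathcal T$. The matrix $P^\perp g$ is a function of $G_1$, with covariance $P^\perp\otimes h_N$, where $h_N=\nabla\xi(m^Tm/N)\to h$. Also $\E|Pg|^2\le C$. Let $\zeta,\zeta'$ be auxiliary $t_1$-correlated matrices with independent $\mathcal N(0,h)$ rows, and set
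\[
y=P^\perp g\,h_N^{-1/2}h^{1/2}+P\zeta,\qquad \tilde H(\sigma)=\la y,\sigma\ra+\sum_{j\ge2}H_j(\sigma).
\]
Define $y'$ and $\tilde H'$ in the same way from $G'$ and $\zeta'$. The pairs $(y_i,y_i')$ are independent and Gaussian, with covariances $h$ and cross-covariance $t_1h$. They are independent of $(G_j,G'_j)_{j\ge2}$, and $|y-g|/\sqrt N\to0$ in probability.

Since $P$ has bounded rank, $\sup_{\Sigma_N}|H_0|/N\to0$ in probability. Together with \eqref{eq:reg} this gives
\begin{equation}\label{eq:ideal}
\sup_T|H_N-\tilde H|\le C\delta N\quad\text{w.h.p.}
\end{equation}

We will need to restrict the configurations to those that satisfy (LLN), in a way that the interpolation does not affect. For this purpose we split the fields as
\[
y=y^A+y^B,\qquad y'=y'^A+y'^B .
\]
Here all four matrices have independent $\mathcal N(0,h/2)$ rows. The matrices $y^A$, $y'^A$ and the pair $(y^B,y'^B)$ are independent, and the rows of $y^B,y'^B$ have cross-covariance $t_1h$. This is possible for $t_1<1/2$, by sampling $(y^A,y'^A)$ conditionally on $(y,y')$ with fresh randomness.

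The matrix $y^A-y/2$ is uncorrelated with $y$, so it is a linear function of $y'-t_1y$ plus fresh noise. Since $y'-t_1y$ is independent of $(G,y)$, we conclude that
\begin{equation}\label{eq:bridge}
y^A-y/2\ \text{ is independent of }(G,y).
\end{equation}

\subsection{Typical configurations}
For $K\ge1$ let $\sigma^K$ be obtained by projecting each row of $\sigma$ onto the ball of radius $K$. Let $a^K=\E[\ms^K|v,z]$, and let $\Phi^K$ be defined from $a^K$ and $a'^K$. Put
\[
\eps_K=K^{-1}+(\E|\ms-\ms^K|^2)^{1/2}+(\E|\ms'-\ms'^K|^2)^{1/2}.
\]
Then $\eps_K\to0$ and $|\Phi-\Phi^K|\le\eps_K$. For bounded spins we always take $K$ larger than the bound, so that $\sigma^K=\sigma$, and we take $\ms=a(v,z)$, so that $a^K=a$ and $\Phi^K=\Phi$.

For a function $b:\mathcal V\times\R^D\to\R^D$ let $\bar b(j,x)=\E\, b(j,x+z/\sqrt2)$. For a matrix $\tau$ with rows bounded by $K$ define
\[
\Delta(\tau)=\sup_{|b|\le K}\Big|\frac1N\sum_{i=1}^N\big\la\tau_i-\bar a^K(v_i,y_i^A),\,(\bar b-\bar a^K)(v_i,y_i^A)\big\ra\Big|,
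\]
and let
\[
S=\{\sigma\in T:\ \Delta(\sigma^K)\le\delta,\ |\sigma-\sigma^K|\le\eps_K\sqrt N\}.
\]
This set depends on the disorder only through $y^A$. Define $\Delta'$ and $S'$ in the same way.

\begin{lemma}\label{lem:typical}
For all $K$ and $\delta$, the samples of Proposition \ref{prop:weak} satisfy $(\sigma,\sigma')\in S\times S'$ w.h.p.
\end{lemma}
\begin{proof}
By (LLN), $m^T\sigma/N\to Q_0$ in probability. Also $m^Tm/N\to Q_0$, and the rows of $m$ lie in the range of $Q_0$. Hence $|P\sigma-m|/\sqrt N\to0$. The bound on $|\sigma-\sigma^K|$ follows directly from (LLN).

Let $\varphi$ be bounded and Lipschitz. By \eqref{eq:bridge} and the law of large numbers for independent variables, we may replace $\varphi(v_i,y_i^A)$ in $N^{-1}\sum_i\la\sigma_i^K,\varphi(v_i,y_i^A)\ra$ by its conditional expectation given $y_i$. This is a bounded Lipschitz function of $y_i$, in which we may replace $y_i$ by $g_i$. By (LLN), the average therefore converges to $\E\la\bar a^K,\varphi\ra(v,z/\sqrt2)$.

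Thus each average in the definition of $\Delta(\sigma^K)$ tends to zero. The functions $\bar b-\bar a^K$ are uniformly bounded and uniformly Lipschitz, and the empirical law of $(v_i,y_i^A)$ is tight. By the Arzel\`a--Ascoli theorem the convergence is uniform in $b$.
\end{proof}

\section{Overlap of weakly correlated copies}\label{sec:weak}

Let $k$ be a small $D\times D$ matrix. For $s\in[0,1]$ we change the joint law of $\tilde H$ and $\tilde H'$ as follows:
\begin{itemize}
\item the correlations between $G_j$ and $G_j'$, $j\ge2$, are multiplied by $s$;
\item the cross-covariance of the rows of $y^B$ and $y'^B$ is set to $st_1h+(1-s)k$.
\end{itemize}
The law of each copy does not depend on $s$, and $s=1$ is the original law. We write
\[
U_s(\sigma,\sigma')=\tilde H(\sigma)+f_N(\sigma)+\tilde H'(\sigma')+f'_N(\sigma'),\qquad \bar F=\E F_N+\E F_N' .
\]
We first study $s=0$, and then interpolate.

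\subsection{Copies coupled only through the field}
In this subsection $s=0$. Let $\hat y_i$ be a function of $y_i$ that takes finitely many values and satisfies $\E|\hat y_i-y_i|^2\le\delta^2$. Let $\hat H$ be $\tilde H$ with $y$ replaced by $\hat y$, and define $\hat y'$ and $\hat H'$ likewise. By \eqref{eq:ideal} and concentration, w.h.p.
\begin{equation}\label{eq:hat}
\sup_T|\hat H-\tilde H|\le2\delta N,\qquad M_T(\hat H+f_N)\le\E F_N+C\delta N .
\end{equation}

The next lemma is the only place where permutation symmetry enters. Note that it holds for any symmetric way of choosing the configurations.

\begin{lemma}\label{lem:types}
Let $\tau,\tau'$ be random matrices with rows bounded by $K$, conditionally independent given $(y^A,y^B,y'^A,y'^B)$. Suppose that the conditional law of $\tau$ depends only on $\hat y$, and is invariant under the permutations that preserve $(v_i,\hat y_i)_{i\le N}$. Suppose the same for $\tau'$ and $\hat y'$. There are $c,C>0$ depending only on $K$ and $D$ such that for all $\eta\in(0,1)$, uniformly in $r\ge C\sqrt\eta$,
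\[
\P\big(\Delta(\tau)\le\eta,\ \Delta'(\tau')\le\eta,\ |Q(\tau,\tau')-\Phi^K(k)|\ge r\big)\le e^{-cr^2N+o(N)}.
\]
\end{lemma}
\begin{proof}
Round the rows of $\tau$ and $\tau'$ to a finite grid in the ball of radius $K$, so fine that $\Delta$, $\Delta'$ and $Q$ change by at most $\eta$. Given $\hat y$, the law of $\tau$ is then a mixture of uniform measures on sets with prescribed counts of the triples $(v_i,\hat y_i,\tau_i)$. If $n_j$ sites have mark $j$, then $\sum_j\log(n_j+1)=o(N)$. So there are $e^{o(N)}$ possible counts. By the method of types \cite[Section 2.1]{DZ98}, each of these uniform measures is at most $e^{o(N)}\prod_i\kappa(\tau_i|v_i,\hat y_i)$, where $\kappa$ is the corresponding conditional frequency.

It therefore suffices to prove the bound, uniformly in the kernels $\kappa$ and $\kappa'$, when the rows of $\tau$ and $\tau'$ are drawn from these kernels. In that case different sites are independent.

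Let $b(j,y_i)$ be the mean of $\kappa(\cdot|j,\hat y_i)$, and let $\varphi=\bar b-\bar a^K$. Write $\|\varphi\|^2=\E|\varphi(v,z/\sqrt2)|^2$, and define $b'$ and $\varphi'$ likewise. Integrating out $y^A$ and $y'^A$ gives
\[
\E Q(\tau,\tau')=\E\big[\bar b(v,y_1^B)\,\bar b'(v,y_1'^B)^T\big]+o(1).
\]
The same expectation with $\bar a^K,\bar a'^K$ in place of $\bar b,\bar b'$ equals $\Phi^K(k)$. Hence
\[
|\E Q(\tau,\tau')-\Phi^K(k)|\le K(\|\varphi\|+\|\varphi'\|)+o(1).
\]
If both norms are at most $r/(8K)$, the claim follows from Hoeffding's inequality.

Otherwise, say $\|\varphi\|>r/(8K)$. Consider
\[
Z=\frac1N\sum_i\la\tau_i-\bar a^K(v_i,y_i^A),\varphi(v_i,y_i^A)\ra .
\]
Its mean is $\|\varphi\|^2+o(1)$. Its terms are bounded by $4K^2$, and their average variance is at most $4K^2\|\varphi\|^2+o(1)$. On the event in question $Z\le2\eta\le\|\varphi\|^2/2$, provided $C$ is large. By Bernstein's inequality this has probability at most $e^{-c\|\varphi\|^2N+o(N)}$.
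\end{proof}

We now turn this into bounds on restricted free energies.

\begin{lemma}\label{lem:base}
The following hold, with constants that do not depend on $k$.

\noindent\textbf{(a)} In case (i) there is a $\lambda_0>0$ such that for all $\delta$, w.h.p.,
\[
M_{S\times S'}\big(U_0+\lambda_0N|Q-\Phi(k)|^2\big)\le\bar F+C\delta N .
\]
\textbf{(b)} Let $\beta\le\infty$ and $r>0$. There are $K$ and $c_r>0$ such that for all small $\delta$, w.h.p.,
\[
M_{\cA}(U_0)\le\bar F-c_rN,\qquad\text{where }\cA=\{(\sigma,\sigma')\in S\times S':|Q-\Phi(k)|\ge r\}.
\]
\end{lemma}
\begin{proof}
First let $\beta<\infty$. Let $\la\cdot\ra_0$ be the product of the Gibbs measures of $\hat H+f_N$ on $T$ and $\hat H'+f_N'$ on $T'$. At $s=0$ the tensors $(G_j)_{j\ge2}$ and $(G'_j)_{j\ge2}$ are independent. Permutations that preserve the marks commute with $P$, and so preserve $T$ and the law of $(G_j)_{j\ge2}$. Hence Lemma \ref{lem:types} applies to $(\sigma^K,\sigma'^K)$, where $(\sigma,\sigma')$ is sampled from $\la\cdot\ra_0$.

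In case (i) we have $\sigma^K=\sigma$ and $\Phi^K=\Phi$. With $\eta=\delta$ and $\beta\lambda_0=c/2$, the lemma gives
\[
\E\big\la1_{S\times S'}\,e^{\beta\lambda_0N|Q-\Phi(k)|^2}\big\ra_0\le e^{C\delta N+o(N)}.
\]
Markov's inequality and \eqref{eq:hat} now yield (a).

For (b), choose $K$ with $\eps_K\le r/12$. On $\cA$ we then have
\begin{equation}\label{eq:trunc}
|Q(\sigma^K,\sigma'^K)-\Phi^K(k)|\ge r-3\eps_K\ge3r/4 .
\end{equation}
For small $\delta$, Lemma \ref{lem:types} gives $\E\la1_\cA\ra_0\le e^{-cr^2N}$. Markov's inequality and \eqref{eq:hat} yield (b) for $\beta<\infty$.

Now let $\beta=\infty$, keep the same $K$, and let $\delta\le\eps\le1$. Let $B$ be the set of points of $T$ at which $\hat H+f_N$ is within $\eps N$ of its maximum over $T$. Define $B'$ likewise. We will show that $\cA\cap(B\times B')$ is empty w.h.p., if $\eps$ is small enough in terms of $r$ and $K$. By \eqref{eq:hat} this gives $M_\cA(U_0)\le\bar F-\eps N+C\delta N$, and hence (b).

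We first show that $B$ is small. Let $\zeta$ be an independent copy of $y$, and let $w=\E_\zeta\sup_B\la\zeta,\sigma\ra$. By \eqref{eq:hat}, w.h.p.
\[
\E_\zeta M_T\big(\tilde H+f_N+\sqrt\eps\la\zeta,\sigma\ra\big)\ge M_T(\tilde H+f_N)-C\eps N+\sqrt\eps\,w .
\]
Since $y+\sqrt\eps\zeta$ has the law of $\sqrt{1+\eps}\,y$, the mean of the left-hand side is at most $\E M_T(\tilde H+f_N)+C\eps N$. Both maxima concentrate, so $w\le C\sqrt\eps N$ w.h.p. As $h$ is positive definite, Sudakov's inequality \cite[Section 7.4]{Ver18} shows that $B$ is then covered by $e^{C\sqrt\eps N}$ balls of radius $\eps^{1/4}\sqrt N$.

Let $\tau$ be sampled from the normalized Lebesgue measure on the $\eps^{1/8}\sqrt N$-neighborhood of $B$. When $B$ has such a cover, a comparison of volumes shows that for every $\sigma\in B$
\[
\P\big(|\tau-\sigma|\le\eps^{1/8}\sqrt N\ \big|\ \text{disorder}\big)\ge e^{-C\sqrt\eps N}(1+\eps^{1/8})^{-ND}\ge e^{-C\eps^{1/8}N}.
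\]
Sample $\tau'$ independently from $B'$ in the same way. Suppose that both covers exist and that $\cA\cap(B\times B')$ is non-empty. By \eqref{eq:trunc}, the following then has conditional probability at least $e^{-C\eps^{1/8}N}$:
\[
\Delta(\tau^K),\ \Delta'(\tau'^K)\le CK\eps^{1/8}\qquad\text{and}\qquad|Q(\tau^K,\tau'^K)-\Phi^K(k)|\ge r/2 .
\]
But Lemma \ref{lem:types} applies to $(\tau^K,\tau'^K)$, and for small $\eps$ it bounds the probability of this event by $e^{-cr^2N}$. So the supposition has probability at most $e^{(C\eps^{1/8}-cr^2)N}$, which tends to zero for small $\eps$.
\end{proof}

\subsection{Interpolation}
Let $\E_A$ denote expectation given $(y^A,y'^A)$. Under this conditioning the sets $S$ and $S'$ are deterministic. For $|u|\le1$ choose $k=\nabla\xi_\bt(u)$, and let
\[
\Theta_u(Q)=\xi_\bt(Q)-\xi_\bt(u)-\la\nabla\xi_\bt(u),Q-u\ra .
\]
The conditional cross-covariance of $\tilde H(\sigma)$ and $\tilde H'(\sigma')$ is affine in $s$. By \eqref{eq:covj}, its slope on $T\times T'$ is
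\[
N\Big(t_1\sum_{j\ge2}\xi_j(Q-Q_0)+(t_2-t_1)R(Q-Q_0)+\la t_1h-k,Q\ra+O(\delta)\Big)=N\big(\Theta_u(Q)+\text{const}+O(\delta)\big).
\]
Hence for $\beta<\infty$, a set $\cA\subset S\times S'$ of positive measure and a bounded $W$, both fixed under the conditioning, Lemma \ref{lem:interp} gives
\begin{equation}\label{eq:deriv}
\frac d{ds}\E_AM_\cA(U_s+W)\le\beta N\,\E_A\big\la\Theta_u(Q(\sigma^1,\sigma'^1))-\Theta_u(Q(\sigma^1,\sigma'^2))\big\ra+C\beta\delta N .
\end{equation}
These restricted free energies have conditional variance at most $CN$. An inequality between their conditional means therefore transfers a bound that holds w.h.p.\ at $s=0$ to one that holds w.h.p.\ at $s=1$, at a cost $o(N)$.

\begin{proof}[Proof of Proposition \ref{prop:weak}]
Write $q=q(\bt)$ and fix $r>0$. We claim that for suitable $K$ and $\delta$ there is a $c>0$ such that, w.h.p.,
\begin{equation}\label{eq:goal}
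M_{\{(\sigma,\sigma')\in S\times S':\,|Q-q|\ge r\}}(U_1)\le\bar F-cN,
\end{equation}
where $c$ stays fixed as $\delta\to0$. By \eqref{eq:ideal} and the concentration of $F_N$ and $F'_N$, the set in \eqref{eq:goal} then has vanishing Gibbs probability if $\delta$ is small. For $\beta=\infty$ it contains no pair of maximizers. The proposition then follows from Lemma \ref{lem:typical}.

\emph{Case (i).} Take $u=q$, so that $\Phi(k)=q$ and $|\Theta_q(Q)|\le Ct_0|Q-q|^2$. For $\lambda>0$ let
\[
\mathcal G(s,\lambda)=\E_AM_{S\times S'}\big(U_s+\lambda N|Q-q|^2\big).
\]
The corresponding Gibbs measure $\mu$ on $S\times S'$ maximizes
\[
\beta\int(U_s+\lambda N|Q-q|^2)\,d\mu-{\rm KL}(\mu\,|\,\nu_N\otimes\nu_N').
\]
The product of the two marginals of $\mu$ is also supported on $S\times S'$. It gives the same value to $\int U_s$, and its relative entropy is no larger. Therefore
\[
\la|Q(\sigma^1,\sigma'^2)-q|^2\ra\le\la|Q(\sigma^1,\sigma'^1)-q|^2\ra .
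\]
With \eqref{eq:deriv} this gives $\partial_s\mathcal G\le C\beta t_0\,\partial_\lambda\mathcal G+C\beta\delta N$. Choose $t_0$ such that $C\beta t_0\le\lambda_0/2$. This choice does not depend on $\delta$ or $r$. Following the line $\lambda=\lambda_0(1-s/2)$, we obtain
\[
\mathcal G(1,\lambda_0/2)\le\mathcal G(0,\lambda_0)+C\beta\delta N .
\]
By Lemma \ref{lem:base} (a), the left-hand side of \eqref{eq:goal} is w.h.p.\ at most $\bar F-\lambda_0r^2N/2+C\delta N$. This proves the claim.

\emph{Case (ii).} Cover $\{u:|u|\le1,\ |u-q|\ge r\}$ by finitely many balls of radius $\delta$ with centers in this set. For such a center $u$ let
\[
\cA_u=\{(\sigma,\sigma')\in S\times S':|Q-u|\le\delta\},
\]
and use the interpolation with $k=\nabla\xi_\bt(u)$. By convexity $\Theta_u\ge0$ on $\{|Q|\le1\}$, while $\Theta_u\le C\delta^2$ on $\cA_u$. For $\beta<\infty$, \eqref{eq:deriv} therefore gives
\begin{equation}\label{eq:slepian}
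\E_AM_{\cA_u}(U_1)\le\E_AM_{\cA_u}(U_0)+\omega(\delta)N,
\end{equation}
with $\omega(\delta)=C\beta\delta$.

For $\beta=\infty$, divide $\cA_u$ into at most $(C/\delta)^{2ND}$ cells of diameter at most $\delta\sqrt N$. In each cell choose a point at which the conditional mean of $U_s$, which does not depend on $s$, is within $\delta N$ of its supremum over the cell. By \eqref{eq:reg}, restricting to these points lowers the expected maximum by at most $C\delta N$. Now apply \eqref{eq:deriv} to the counting measure on these points, at inverse temperature $\delta^{-1/2}$. This gives \eqref{eq:slepian} with $\omega(\delta)=C\sqrt\delta\log(C/\delta)$.

By \eqref{eq:contraction} we have $|u-\Phi(k)|\ge|u-q|/2\ge r/2$. So $|Q-\Phi(k)|\ge r/4$ on $\cA_u$ if $\delta\le r/4$. Lemma \ref{lem:base} (b) and \eqref{eq:slepian} show that, w.h.p.,
\[
M_{\cA_u}(U_1)\le\bar F-(c_{r/4}-\omega(\delta)-o(1))N .
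\]
Since $\omega(\delta)\to0$ and there are finitely many centers, \eqref{eq:goal} follows.
\end{proof}

\section{Fluctuations}\label{sec:fluct}

We now pass from weak correlations to all correlations.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\sigma,\sigma'$ be as in Proposition \ref{prop:weak}, now for any $\bt\in[0,1)^2$. The entries of $\E Q(\sigma,\sigma')$ have the form in Lemma \ref{lem:analytic}, with $U$ and $U'$ columns of $\la\sigma\ra/\sqrt N$ and $\la\sigma'\ra/\sqrt N$. So does $\E|Q(\sigma,\sigma')|^2$, with $U=\la\sigma\sigma^T\ra/N$ and $U'=\la\sigma'\sigma'^T\ra/N$. Thus
\[
\bt\mapsto\E Q\qquad\text{and}\qquad\bt\mapsto\E|Q|^2-\sum_{j,l}(\E Q_{jl})^2
\]
extend to uniformly bounded holomorphic functions on the bidisc.

By Proposition \ref{prop:weak}, these functions converge on the open set $\mathcal T$, to $q(\bt)$ and to $0$ respectively. By Lemma \ref{lem:analytic} they converge on the whole bidisc. The second limit vanishes identically. The first agrees with $q(\bt)$ near the origin, since $\mathcal T$ accumulates there. On the diagonal we have $G^{(t,t)}=G^t$ in law and $\xi_{(t,t)}=t\xi$. This proves (a), also for two different models.

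Next let $X^j=(F_N^j-\E F_N^j)/\sqrt N$. By \eqref{eq:grad} and (a),
\[
\la\nabla X^j(G),\nabla X^l(G^t)\ra=\la\xi(Q(\sigma,\sigma'))\ra\overset{\P}{\longrightarrow}\xi(q^{jl}(t)).
\]
Lemma \ref{lem:stein} gives (c) and the convergence in (b).

To see that $V>0$, note that for a single model the Taylor coefficients of $\E Q$ in $t$ are positive semidefinite. Writing $a_0=\E[a|v]$, we have $q(0)-Q_0=\E[(a_0-m)(a_0-m)^T]$. So $q(t)\succeq q(0)\succeq Q_0$. If $Q_0\ne0$, then $V\ge\xi(Q_0)\ge\la h,Q_0\ra/p_*>0$. If $Q_0=0$, then $\xi(q)\ge\la h,q\ra$, so $V=0$ forces $q\equiv0$. By \eqref{eq:fixed} this means $\Phi(th)=0$ for small $t$, and hence $a=0$.

Finally consider (d). Take $m=0$. Then $P=0$ and $H_0=H_1=0$, and we set all the fields $y,y^A,y^B,\hat y$ equal to zero. The hypothesis is (LLN) with $a=0$. In case (i) we then have $\Phi=0$, $q(\bt)=0$ and $k=\nabla\xi_\bt(0)=0$. Lemmas \ref{lem:typical}, \ref{lem:types} and \ref{lem:base} (a), and case (i) of Proposition \ref{prop:weak}, hold with the same proofs, the functions $b$ now depending on the mark only. So the overlap tends to zero for every $t<1$, and Lemma \ref{lem:stein} gives $\Var F_N/N\to\xi(0)=0$.
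\end{proof}

\section{Examples: Generic fields}\label{sec:generic}

The idea is that the magnetizations of the different marks sample a Gaussian smoothing of the function $a$, and that this smoothing determines $a$.

\begin{proof}[Proof of Theorem \ref{thm:generic}]
The functions $\theta\mapsto(\E F_N(\theta)-\E F_N(0))/N$ are convex, and equicontinuous in the product topology. So every sequence has a subsequence along which they converge for all $\theta$, and we work along it. By Fubini's theorem, for almost every $\theta$ the limit has partial derivatives in all coordinates. Almost surely the $\theta_j$ are also dense in the cube. Fix such a $\theta$.

Let $\mathsf M_j=N^{-1}\sum_{i:v_i=j}\sigma_i$. Changing $\theta_j$ by $x$ adds $N\la x,\mathsf M_j\ra$ to $f_N$. Differentiability, the concentration of $F_N$ and the Chernoff bound therefore show that each $\mathsf M_j$ converges in probability to a constant. For $\beta=\infty$ the definition of the maximum replaces the Chernoff bound.

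Since $m=0$, the rows $g_i$ are independent with density $\gamma_h$ of $\mathcal N(0,h)$. The model depends on $g$ and the marks only through the total fields $x_i=g_i+\theta_{v_i}$, and it does so equivariantly under all permutations. For $\beta=\infty$ we symmetrize the choice of maximizer so that this remains true. Let
\[
\rho(x)=\sum_j\pi_j\gamma_h(x-\theta_j),\qquad w_j(x)=\pi_j\gamma_h(x-\theta_j)/\rho(x).
\]
We claim that for every $j$ and every bounded continuous $\varphi$
\begin{equation}\label{eq:labels}
\frac1N\sum_i\sigma_i\varphi(x_i)\big(1_{\{v_i=j\}}-w_j(x_i)\big)\overset{\P}{\longrightarrow}0 .
\end{equation}
To see this, first let the marks be i.i.d., with the given frequencies at size $N$ as their law. Given $(x_i,\sigma_i)_{i\le N}$ they are independent, with conditional probabilities that converge locally uniformly to $w_j(x_i)$. By Hoeffding's inequality, deviations from these conditional probabilities in the sum \eqref{eq:labels} are exponentially unlikely. Up to a permutation, our model is obtained by conditioning on the counts of the marks. This event has probability $e^{-o(N)}$, which proves \eqref{eq:labels}.

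The empirical law of the $x_i$ converges to $\rho(x)dx$, and the spins are bounded. So every limit in law of the vector measures $N^{-1}\sum_i\sigma_i\delta_{x_i}$ has the form $A(x)\rho(x)dx$, for a bounded and possibly random function $A$. By \eqref{eq:labels} with $\varphi=1$,
\[
\pi_j\,(A*\gamma_h)(\theta_j)=\lim_{N\to\infty}\mathsf M_j\qquad\text{for all }j .
\]
The function $A*\gamma_h$ is real analytic and the $\theta_j$ are dense in a cube, so these constants determine it. Convolution with $\gamma_h$ is injective on bounded functions. Hence $A$ is deterministic, and is the same for all limits.

By \eqref{eq:labels} again, (LLN) holds with $\ms=A(z+\theta_v)$. The proof of Theorem \ref{thm:main} applies along any sequence of $N$, so the theorem follows.
\end{proof}

\section{Examples: Spherical models}\label{sec:sphere}

We use the following consequence of the Crisanti--Sommers formula. For every $\beta\le\infty$ and every polynomial $\eta$ with non-negative coefficients and $\eta(0)=0$, the limit $E_\beta(\eta)$ exists and is an infimum of functionals that are affine in $\eta$. See \cite{Tal06,Che13} for $\beta<\infty$ and \cite{CS17,JT17} for $\beta=\infty$; both statements are collected in \cite{HS23}.

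\begin{proof}[Proof of Theorem \ref{thm:sphere}]
We use a single mark and take $m=\hat\alpha$. Then $Q_0=\hat\alpha^2>0$ and $h=\xi'(\hat\alpha^2)>0$, and (C) holds. It remains to check (LLN) and to evaluate $V$.

On the slice with parameters $(\alpha,\varrho)$, the field $H_N(\sigma)-H_N(\alpha\one)$ is a spherical model in dimension $N-1$ with covariance $\xi_{\alpha,\varrho}$, and $H_N(\alpha\one)$ is of order $\sqrt N$. We cover $\mathcal D$ by small cells and use \eqref{eq:reg} and concentration. This shows that $F_N/N\to\max\mathcal B$, and that $(\alpha,\varrho)\to(\hat\alpha,\hat\varrho)$ in probability under the Gibbs measure.

Now add $\theta\la g,\tau\ra$ to the Hamiltonian on the slice $(\hat\alpha,\hat\varrho)$. This multiplies its linear part by $1+\theta$, so its limiting free energy becomes
\[
e(\theta)=E_\beta\big(\xi_{\hat\alpha,\hat\varrho}+((1+\theta)^2-1)h\hat\varrho x\big).
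\]
As a limit of free energies, $e$ is convex in $\theta$. By the formula quoted above, it is concave as a function of $(1+\theta)^2$. These two facts force $e$ to be differentiable at $0$. So $\chi$ is well defined, and $e'(0)=\chi h$.

By \eqref{eq:reg}, the perturbed free energy per site, restricted to a small neighborhood of the slice, is asymptotically at most $\max\mathcal B+e(\theta)-e(0)$, up to an error that vanishes with the size of the neighborhood. As in Section \ref{sec:generic}, the Chernoff bound gives $\la g,\tau\ra/N\to\chi h$ in probability.

The joint law of $(P^\perp g,\tau)$ is invariant under the rotations that fix $\one$; for $\beta=\infty$ we symmetrize the choice of maximizer. We have just shown that the Gram matrix of this pair converges. So the empirical law of $(g_i,\sigma_i)$ converges, together with its second moments, to a Gaussian law. In other words (LLN) holds, with
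\[
a(z)=\hat\alpha+\chi z,\qquad\Phi(k)=\hat\alpha^2+\chi^2k .
\]

Theorem \ref{thm:main} now applies. By analyticity, \eqref{eq:fixed} reads
\[
q(t)=\hat\alpha^2+\chi^2t\,\xi'(q(t))\qquad\text{for all }t\in[0,1).
\]
If $\chi=0$, then $q\equiv\hat\alpha^2$ and the claim follows. Otherwise $q$ increases from $\hat\alpha^2$ to a solution of the equation with $t=1$. It cannot equal such a solution at any $t<1$, so its limit is $q_*$. Integrating by parts,
\[
V=\xi(q_*)-\int_0^1t\,\xi'(q(t))q'(t)\,dt=\xi(q_*)-\frac{(q_*-\hat\alpha^2)^2}{2\chi^2}=\xi(q_*)-\frac{\chi^2}{2}\xi'(q_*)^2 .\qedhere
\]
\end{proof}

\begin{thebibliography}{CDP17}
\bibitem[AL26]{AL26} P. M. Aronow and P. Lopatto. Quantitative Parisi formulas and fluctuations in the Sherrington--Kirkpatrick model. arXiv:2609.09103.
\bibitem[BF23]{BF23} D. Belius and L. Fr\"ober. Fluctuations of the ground state of the spiked spherical Sherrington--Kirkpatrick model. arXiv:2307.14836.
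\bibitem[BM26]{BM26} J. Boursier and J.-C. Mourrat. Free energy of non-convex multi-species Ising spin glasses with external fields. arXiv:2610.18350.
\bibitem[Cha09a]{Cha09a} S. Chatterjee. Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields} 143 (2009).
\bibitem[Cha09b]{Cha09b} S. Chatterjee. Disorder chaos and multiple valleys in spin glasses. arXiv:0907.3381.
\bibitem[CHI26]{CHI26} H.-B. Chen, F.-H. Ho and V. Issa. Free energy of non-convex vector spin glasses. arXiv:2610.18744.
\bibitem[CM26]{CM26} H.-B. Chen and J.-C. Mourrat. Free energy of non-convex multi-species spherical spin glasses. arXiv:2609.32710.
\bibitem[Che13]{Che13} W.-K. Chen. The Aizenman--Sims--Starr scheme and Parisi formula for mixed $p$-spin spherical models. \emph{Electron. J. Probab.} 18 (2013).
\bibitem[CDP17]{CDP17} W.-K. Chen, P. Dey and D. Panchenko. Fluctuations of the free energy in the mixed $p$-spin models with external field. \emph{Probab. Theory Related Fields} 168 (2017).
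\bibitem[CHL18]{CHL18} W.-K. Chen, M. Handschy and G. Lerman. On the energy landscape of the mixed even $p$-spin model. \emph{Probab. Theory Related Fields} 171 (2018).
\bibitem[CS17]{CS17} W.-K. Chen and A. Sen. Parisi formula, disorder chaos and fluctuation for the ground state energy in the spherical mixed $p$-spin models. \emph{Comm. Math. Phys.} 350 (2017).
\bibitem[DZ98]{DZ98} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}. 2nd ed., Springer, 1998.
\bibitem[Eld20]{Eld20} R. Eldan. A simple approach to chaos for $p$-spin models. \emph{J. Stat. Phys.} 181 (2020).
\bibitem[GT02a]{GT02a} F. Guerra and F. L. Toninelli. Quadratic replica coupling in the Sherrington--Kirkpatrick mean field spin glass model. \emph{J. Math. Phys.} 43 (2002).
\bibitem[GT02b]{GT02b} F. Guerra and F. L. Toninelli. Central limit theorem for fluctuations in the high temperature region of the Sherrington--Kirkpatrick spin glass model. \emph{J. Math. Phys.} 43 (2002).
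\bibitem[Ho26]{Ho26} F.-H. Ho. Convergence of the free energy of vector spin glasses with non-convex interactions. arXiv:2609.39307.
\bibitem[HS23]{HS23} B. Huang and M. Sellke. A constructive proof of the spherical Parisi formula. arXiv:2311.15495.
\bibitem[JT17]{JT17} A. Jagannath and I. Tobasco. Low temperature asymptotics of spherical mean field spin glasses. \emph{Comm. Math. Phys.} 352 (2017).
\bibitem[NP12]{NP12} I. Nourdin and G. Peccati. \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.
\bibitem[Ope26]{Ope26} OpenAI. The low-temperature Sherrington--Kirkpatrick free-energy limiting law. Preprint, github.com/openai/math, 2026.
\bibitem[Tal06]{Tal06} M. Talagrand. Free energy of the spherical mean field model. \emph{Probab. Theory Related Fields} 134 (2006).
\bibitem[Tal11]{Tal11} M. Talagrand. \emph{Mean Field Models for Spin Glasses, Volume I}. Springer, 2011.
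\bibitem[Ver18]{Ver18} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}

\end{document}
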